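\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\bG}{\boldsymbol{\Gamma}}

\title{Positivity in a quotient of symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

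\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.} Grinberg deformed the quantum cohomology of the Grassmannian
by setting $h_{n-k+1},\ldots,h_n$ equal to independent scalars
$a_1,\ldots,a_k$ in the ring of symmetric polynomials in $k$ variables. He
found a Schur basis of the quotient and proved that its structure constants are
$S_3$-symmetric. He conjectured that they are also positive, up to explicit
signs, and checked this for $n\le 8$.

We express the structure constants as integrals over a Grassmann bundle. We
then prove the conjecture for $k\le4$ and all $n$. For arbitrary $k$ and $n$, we
prove it modulo $(a_1,\ldots,a_{k-1})^4$, modulo $(a_1,\ldots,a_{k-2})$, in the
top degree in the $a_i$, and whenever one of the three partitions has at most
three parts. The conjecture in full remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

The ring studied in \cite{Grinbe19} has $k$ parameters. When all but the last
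one vanish, it is the quantum cohomology ring of a Grassmannian, and its
structure constants count rational curves. For general parameters, no
interpretation was known that would explain their conjectured positivity.

We give an intersection-theoretic formula for these constants and use it to
prove positivity in several infinite families. One family is handled by a
positive semidefinite operator. The others are handled by decomposing the
integrand into classes of explicit subvarieties, and showing that these
subvarieties meet three Schubert conditions properly. \textbf{We do not prove
the whole conjecture}; Section~\ref{sect.open} says what is left.

\subsection{Earlier work}

The conjecture is stated in \cite[\S10.4]{Grinbe19}, where it is verified by
computer for $n\le8$. It is known for $a_1=\cdots=a_{k-1}=0$
\cite{Bertra97,BKPT16}. The formulas of \cite{Grinbe19} also settle it when one
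factor is a single row (Theorem~10.5 there) or a single column (iterate
Lemma~6.13 there). We know of no other cases in the literature.

Several of our tools have predecessors. The variety in
Section~\ref{sect.formula} is modelled on Buch's kernel of a rational curve
\cite{Buch03,BuKrTa03}. The dimension count in Section~\ref{sect.geom} follows
the pattern of Bertram's moving lemma \cite{Bertra97}.
Lemma~\ref{lem.borchardt} is a form of Borchardt's identity \cite{Borcha57}. The
polynomials $G_i$ below correspond to the commuting operators of Marian and
Negu\c{t} \cite{MarNeg23}. The commutation relations in Sections~\ref{sect.third}
and~\ref{sect.small} are of the Yangian type found in \cite{MarNeg23} and in the
cohomological Hall algebra of the Kronecker quiver \cite{FraRei19}.
Proposition~\ref{prop.psd} contains the Schur positivity of the Boolean product
$\prod_i(e_1-x_i)$, for which see \cite{BiRhTe19}. Its proof was suggested by
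the use of positive semidefinite operators in \cite{KarPur23}.

\section{The positivity theorems}

\subsection{Definitions and notations}

Fix integers $n>k\ge1$ and set $r=n-k$. Let $\mathbf{k}=\mathbb{Z}[a_1,\ldots,a_k]$
be a polynomial ring, and let $\mathcal{S}$ be the ring of symmetric polynomials
in $x_1,\ldots,x_k$ over $\mathbf{k}$. Let $I\subseteq\mathcal{S}$ be the ideal
generated by $h_{r+1}-a_1,\ldots,h_n-a_k$. We put
\[
q_i=(-1)^{i-1}a_i,\qquad \deg q_i=r+i,
\]
so that $\mathcal{S}/I$ is graded.

Let $P_{k,n}$ be the set of partitions contained in the rectangle
$\omega=(r^k)$. We write $\nu^\vee$ for the complement of $\nu$ in $\omega$,
$\ell(\lambda)$ for the number of parts of $\lambda$, and $\lambda'$ for the
conjugate of $\lambda$. The notation $[M]F$ means the coefficient of the monomial
$M$ in $F$. For a list of variables we set
$\Delta(u_1,\ldots,u_m)=\prod_{a<b}(u_b-u_a)$. Finally, $e_t(\widehat{x}_i)$ is
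the $t$-th elementary symmetric polynomial in the variables $x_l$ with $l\ne i$.

We use three results of \cite{Grinbe19} (Theorems 2.7, 6.3 and 10.5 there).
\begin{itemize}
\item[(G1)] The classes $\overline{s_\lambda}$ with $\lambda\in P_{k,n}$ form a
$\mathbf{k}$-basis of $\mathcal{S}/I$. We denote the dual basis by
$(\coeff_\lambda)$.
\item[(G2)] The structure constant
$g_{\lambda,\mu,\nu}=\coeff_{\nu^\vee}(\overline{s_\lambda s_\mu})$ equals
$\coeff_\omega(\overline{s_\lambda s_\mu s_\nu})$.
\item[(G3)] For $0\le j\le r$, each $\coeff_\nu(\overline{h_js_\lambda})$ has
degree at most $1$ as a polynomial in $a_1,\ldots,a_k$.
\end{itemize}
For $d\in\mathbb{N}^k$, write $q^d=q_1^{d_1}\cdots q_k^{d_k}$ and
$|d|=d_1+\cdots+d_k$. Define integers $g^d_{\lambda,\mu,\nu}$ by
$g_{\lambda,\mu,\nu}=\sum_d g^d_{\lambda,\mu,\nu}q^d$.

\begin{conjecture}[Grinberg]\label{conj}
We have $g^d_{\lambda,\mu,\nu}\ge0$ for all $d$ and all
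$\lambda,\mu,\nu\in P_{k,n}$.
\end{conjecture}

The original formulation asks that
$(-1)^{|\lambda|+|\mu|-|\nu|}\coeff_\nu(\overline{s_\lambda s_\mu})$ have
nonnegative coefficients in the variables $b_i=(-1)^{r-1}a_i$. This is
equivalent, because the structure constant is homogeneous of degree
$|\lambda|+|\mu|-|\nu|$ and $b_i=(-1)^{\deg q_i}q_i$.

\begin{example}
For $k=2$ and $n=3$, we have $q_1=\overline{e_1^2-e_2}$ and
$q_2=\overline{2e_1e_2-e_1^3}$. Hence
$\overline{s_{(1,1)}}^{\,2}=q_1^2+q_2\overline{s_{(1)}}$.
\end{example}

\subsection{The results}

In the following theorems, $k$, $n$ and $\lambda,\mu,\nu\in P_{k,n}$ are
arbitrary.

\begin{theorem}\label{thm.top}
If $|d|>\min\{\ell(\lambda),\ell(\mu),\ell(\nu)\}$, then
$g^d_{\lambda,\mu,\nu}=0$. If $|d|=k$, then $g^d_{\lambda,\mu,\nu}\ge0$.
\end{theorem}

\begin{theorem}\label{thm.third}
If $d_1+\cdots+d_{k-1}\le3$, then $g^d_{\lambda,\mu,\nu}\ge0$.
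\end{theorem}

There is no restriction on $d_k$ here. Thus, the conjecture holds to third order
around the quantum cohomology ring. The next theorem allows any number of
factors other than $q_k$.

\begin{theorem}\label{thm.small}
Write $q^d=q_{j_1}q_{j_2}\cdots q_{j_D}$ with $j_1\le j_2\le\cdots\le j_D$. If
\[
(k-j_2)+(k-j_3)+\cdots+(k-j_D)\le D,
\]
then $g^d_{\lambda,\mu,\nu}\ge0$.
\end{theorem}

\begin{corollary}\label{cor.main}
Conjecture~\ref{conj} holds in each of the following cases:

\textbf{(a)} $k\le4$, with $n$ arbitrary;

\textbf{(b)} one of $\lambda,\mu,\nu$ has at most three parts;

\textbf{(c)} $d_1=\cdots=d_{k-2}=0$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor.main}]
Theorem~\ref{thm.third} covers $|d|\le3$. In cases \textbf{(a)} and
\textbf{(b)}, Theorem~\ref{thm.top} covers $|d|\ge4$. In case \textbf{(c)}, each
summand in Theorem~\ref{thm.small} is at most $1$.
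\end{proof}

\section{A formula for the structure constants}\label{sect.formula}

For $1\le i\le k$, set
\[
G_i=\sum_{j=1}^k q_j\,e_{k-j}(\widehat{x}_i).
\]
Let $0\le D\le k$. For a polynomial $F$ that is symmetric in $x_1,\ldots,x_D$
and in $x_{D+1},\ldots,x_k$, define
\begin{equation}\label{eq.int}
\int F=\frac{(-1)^{\binom D2+\binom{k-D}2}}{D!\,(k-D)!}\,
\bigl[(x_1\cdots x_D)^{2n-1}(x_{D+1}\cdots x_k)^{n-1}\bigr]\,F\,\Delta(x)^2 .
\end{equation}

\begin{proposition}\label{prop.formula}
If $|d|=D\le k$, then
$\displaystyle g^d_{\lambda,\mu,\nu}=\int s_\lambda s_\mu s_\nu\cdot[q^d]\,G_1G_2\cdots G_D$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.formula}]
Put $\widetilde G_i=(-1)^{k-1}G_i$. Comparing coefficients of $w^n$ in
$(1-x_iw)^{-1}=\prod_{l\ne i}(1-x_lw)\cdot\sum_jh_jw^j$, we find
\[
x_i^n-\widetilde G_i=\sum_{t=0}^{k-1}(-1)^te_t(\widehat{x}_i)\,(h_{n-t}-a_{k-t}).
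\]
The matrix $(e_t(\widehat{x}_i))$ has determinant $\pm\Delta(x)$. By Cramer's
rule, $\Delta(x)I$ is therefore contained in the ideal of
$\mathbf{k}[x_1,\ldots,x_k]$ generated by the $x_i^n-\widetilde G_i$.

For $f\in\mathcal{S}$, define
\[
\operatorname{Tr}(f)=\frac{(-1)^{\binom k2}}{k!}\sum_{m\in\mathbb{N}^k}
\Bigl[\prod_ix_i^{n(m_i+1)-1}\Bigr]\,f\Delta(x)^2\prod_i\widetilde G_i^{\,m_i}.
\]
The sum is finite, since $G_i$ has degree less than $n$ in the $x$'s. It
telescopes to $0$ if $f\Delta(x)^2$ is replaced by a multiple of some
$x_i^n-\widetilde G_i$. Hence $\operatorname{Tr}(I)=0$. The map
$\operatorname{Tr}$ lowers degrees by $kr$, so it kills $s_\kappa$ for
$\kappa\in P_{k,n}\setminus\{\omega\}$. Also $\operatorname{Tr}(s_\omega)=1$,
since the constant term of $\prod_{i\ne l}(1-x_i/x_l)$ is $k!$. By (G1) and
(G2), we obtain $g_{\lambda,\mu,\nu}=\operatorname{Tr}(s_\lambda s_\mu s_\nu)$.

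Only the terms with $|m|=D$ contribute to the coefficient of $q^d$. Suppose that
some $m_i\ge2$. The polynomial $G_i$ does not involve $x_i$, and the other $G_l$
have degree at most $1$ in $x_i$. So the degree of the product in $x_i$ is at
most
\[
3r+2(k-1)+(D-m_i)\le3n-4,
\]
whereas the required exponent is at least $3n-1$. Thus only $m\in\{0,1\}^k$
contribute, and these $\binom kD$ terms are equal by symmetry. The signs agree
because $\binom k2+D(k-1)\equiv\binom D2+\binom{k-D}2\pmod 2$.
\end{proof}

The functional \eqref{eq.int} is an actual integral. Let $\mathcal{M}$ be the
smooth projective variety parametrizing a subspace $N\subseteq\mathbb{C}^n$ of
dimension $r+D$ together with a $D$-dimensional quotient
\[
(\varphi,\varphi')\colon N\oplus N\twoheadrightarrow\mathcal{A}.
\]
Let $x_1,\ldots,x_D$ be the Chern roots of $\mathcal{A}$, and
$x_{D+1},\ldots,x_k$ those of $\mathbb{C}^n/N$. Then $\int F=\int_{\mathcal{M}}F$.

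Indeed, consider the Grassmann bundle of rank $p$ quotients of a bundle with
Chern roots $\theta$. Its Gysin map sends a symmetric polynomial $F$ in the roots
$\xi_1,\ldots,\xi_p$ of the quotient to
\[
\frac{(-1)^{\binom p2}}{p!}\,[(\xi_1\cdots\xi_p)^{-1}]\,
\frac{F\,\Delta(\xi)^2}{\prod_{i}\prod_\theta(\xi_i-\theta)},
\]
expanded at $\xi_i=\infty$. Apply this twice, noting that
$\prod_\theta(\xi-\theta)=\xi^{2n}/\prod_{l>D}(\xi-x_l)^2$ for the bundle
$N\oplus N$.

\begin{definition}
For $0\le m\le D$ and $j\in\mathbb{Z}^m$, let
\[
\Gamma(j)=\sum_f\prod_{a=1}^me_{k-j_a}(\widehat{x}_{f(a)}),
\]
where $f$ ranges over the injections $\{1,\ldots,m\}\to\{1,\ldots,D\}$. A
polynomial $F$ is called \emph{admissible} if
$\int Fs_\lambda s_\mu s_\nu\ge0$ for all $\lambda,\mu,\nu\in P_{k,n}$.
\end{definition}

Suppose that $j$ lists the indices of the factors of $q^d$, or only those
indices that are smaller than $k$. Then $\Gamma(j)$ is a positive multiple of
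$[q^d]\,G_1\cdots G_D$. So our task is to show that $\Gamma(j)$ is admissible.

\section{Proof of Theorem \ref{thm.top}}

\begin{proposition}\label{prop.psd}
If $m=D=k$, then $\Gamma(j)$ is Schur positive.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.psd}]
Put $t_a=k-j_a$; we may assume $0\le t_a<k$. Let $v_1,\ldots,v_k$ be an
orthonormal basis of $V=\mathbb{C}^k$. Define
$\Theta\colon\bigotimes_a\Lambda^{t_a}V\to\bigotimes_a\Lambda^{t_a+1}V$ by
\[
\Theta(\xi_1\otimes\cdots\otimes\xi_k)=\sum_{f\in S_k}\operatorname{sgn}(f)\,
(v_{f(1)}\wedge\xi_1)\otimes\cdots\otimes(v_{f(k)}\wedge\xi_k).
\]
For $g\in U(k)$ we have $g\Theta=\det(g)\,\Theta g$. Hence the positive
semidefinite operator $\Theta^*\Theta$ commutes with $U(k)$. By Schur's lemma,
$\operatorname{tr}(\Theta^*\Theta\cdot\operatorname{diag}(x_1,\ldots,x_k))$ is a
nonnegative combination of Schur polynomials.

We compute this trace in the standard basis, which is indexed by lists of
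subsets $(J_1,\ldots,J_k)$ with $|J_a|=t_a$. For a fixed basis vector, the
nonzero summands in $\Theta$ are orthonormal. So the diagonal entry of
$\Theta^*\Theta$ is the number of $f\in S_k$ with $f(a)\notin J_a$ for all $a$.
The trace is therefore $\Gamma(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.top}]
The Jacobi--Trudi identity writes $s_\lambda$ as a signed sum of products of
$\ell(\lambda)$ factors $h_j$ with $j\le n$. Multiplication by such an $h_j$
raises the degree in $a_1,\ldots,a_k$ by at most $1$. This is (G3) for $j\le r$,
and follows from the definition of $I$ for $j>r$. Together with the symmetry
(G2), this proves the first claim.

If $D=k$, then $\mathcal{M}$ is the Grassmannian of $k$-dimensional quotients of
$\mathbb{C}^{2n}$. The product $s_\lambda s_\mu s_\nu\Gamma(j)$ is Schur positive
by Proposition~\ref{prop.psd} and the Littlewood--Richardson rule. Its integral
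is thus nonnegative.
\end{proof}

\section{A determinantal identity}

\begin{convention}
From now on we fix $0\le m\le D\le k$. Let $u_1,\ldots,u_m,v$ be new variables,
and put
\begin{gather*}
A(u)=\prod_{i\le D}(u+x_i),\qquad C(u)=\prod_{i>D}(u+x_i),\\
\beta_{ab}=u_b-u_a,\qquad p_a=u_a-v,\qquad \Pi_a=p_ap_{a+1}\cdots p_m .
\end{gather*}
We abbreviate $u_1^{j_1-1}\cdots u_m^{j_m-1}$ as $u^{j-1}$. The symbols
$\eta,\eta',\eta_a$ denote commuting variables with square zero.
\end{convention}

We have $\Gamma(j)=[u^{j-1}]\mathcal{G}$, where
\[
\mathcal{G}=\sum_f\prod_{a=1}^m\frac{A(u_a)C(u_a)}{u_a+x_{f(a)}} .
\]

\begin{lemma}\label{lem.borchardt}
For all $m,D\ge0$, we have
\[
[\eta_1\cdots\eta_m]\ \frac{\Delta(u-\eta)}{\Delta(u)}\prod_{a=1}^m\frac{A(u_a)}{A(u_a-\eta_a)}
=\sum_f\prod_{a=1}^m\frac1{u_a+x_{f(a)}} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.borchardt}]
Call the left side $F_{m,D}$, and induct on $D$. If $D=0$ and $m>0$, then
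$\Delta(u)F_{m,0}$ is an alternating polynomial of degree less than that of
$\Delta(u)$, hence zero.

Let $D>0$. We have $A(u_a)/A(u_a-\eta_a)=\prod_i\bigl(1+\eta_a/(u_a+x_i)\bigr)$.
So $F_{m,D}$, as a function of $x_D$, has at most simple poles at the $-u_a$, and
tends to $F_{m,D-1}$ at infinity. In the residue at $-u_m$, the factors with
$i=D$ become $\eta_m\prod_{a<m}(1-\eta_a/\beta_{am})$. These cancel the factors
of $\Delta(u-\eta)/\Delta(u)$ that involve $u_m$. Thus the residue is
$F_{m-1,D-1}$. The other residues follow by symmetry. The right side satisfies
the same recursion.
\end{proof}

For rational functions $R_1,\ldots,R_m$ of $v$ over $\mathbb{Q}(u_1,\ldots,u_m)$,
define
\[
\langle R_1,\ldots,R_m\rangle=\prod_aA(u_a)^2C(u_a)\cdot
\sum_f\Delta(-x_{f(1)},\ldots,-x_{f(m)})\prod_a\frac{R_a(-x_{f(a)})}{A'(-x_{f(a)})}.
\]
This bracket is multilinear and alternating.

\begin{proposition}\label{prop.bracket}
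We have $\mathcal{G}=\langle\partial_v\Pi_1^{-1},\ldots,\partial_v\Pi_m^{-1}\rangle$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.bracket}]
Since $m\le D$, Lagrange interpolation in each variable gives
\[
\sum_f\frac{\Delta(-x_{f(1)},\ldots,-x_{f(m)})}{\prod_aA'(-x_{f(a)})(u_a+x_{f(a)})}
=\frac{\Delta(u)}{\prod_aA(u_a)}.
\]
Apply $\prod_a(-\partial_{u_a})$ and use Lemma~\ref{lem.borchardt}. This yields
$\langle p_1^{-2},\ldots,p_m^{-2}\rangle=\Delta(u)\mathcal{G}$. By partial
fractions, $\partial_v\Pi_a^{-1}$ equals $p_a^{-2}/\prod_{b>a}\beta_{ab}$ plus a
linear combination of the $p_b^{-2}$ with $b>a$. The claim follows because the
bracket is alternating.
\end{proof}

\begin{definition}
For $\epsilon\in\{0,1,2\}^m$, set
$W_\epsilon=\langle p_1^{\epsilon_1}\Pi_1^{-2},\ldots,p_m^{\epsilon_m}\Pi_m^{-2}\rangle$.
\end{definition}

With $U_a=\{1,\ldots,D\}\setminus\{f(1),\ldots,f(a)\}$, this reads
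\begin{equation}\label{eq.W}
W_\epsilon=\sum_f\prod_{a=1}^m\Bigl(C(u_a)\,(u_a+x_{f(a)})^{\epsilon_a}
\prod_{i\in U_a}\frac{(u_a+x_i)^2}{x_i-x_{f(a)}}\Bigr).
\end{equation}
Hence $W_\epsilon$ is a polynomial. It is the Gysin image of
\begin{equation}\label{eq.euler}
\prod_{a=1}^m\Bigl(C(u_a)\,(u_a+x_a)^{\epsilon_a}\prod_{a<i\le D}(u_a+x_i)^2\Bigr)
\end{equation}
under the map from the bundle of flags
$\mathcal{A}_1\subset\cdots\subset\mathcal{A}_m\subseteq\mathcal{A}$, where
$\mathcal{A}_a$ has rank $a$ and $x_a=c_1(\mathcal{A}_a/\mathcal{A}_{a-1})$.

If $\epsilon_m=0$, then summing \eqref{eq.W} over $f(m)$ turns the last factor
into $C(u_m)$ times the derivative of $\prod_{i\in U_{m-1}}(u_m+x_i)$. Therefore
\begin{equation}\label{eq.deg}
\deg_{u_m}W_\epsilon\le k-m\qquad\text{if }\epsilon_m=0 .
\end{equation}

\begin{definition}
A \emph{word} is a string of $m$ letters $y_l$ or $z_l$ with $l\in\mathbb{Z}$.
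Let $l_a$ be the index of its $a$-th letter. Let $\epsilon_a$ be $0$ if this
letter is a $y$, and $1$ if it is a $z$. We identify the word with its
\emph{value} $[u^{l-1}]\,\Delta(u)W_\epsilon$. The word is \emph{ordered} if
$l_1\le\cdots\le l_m$.
\end{definition}

A word vanishes if one of its indices is nonpositive. By \eqref{eq.deg}, it also
vanishes if it ends in $y_l$ with $l>k$.

\section{Admissibility of ordered words}\label{sect.geom}

Let $\Fl(m;n)$ be the variety of flags
$L_1\subset\cdots\subset L_m\subseteq\mathbb{C}^n$ with $\dim L_a=a$. On it, we
let $u_a$ stand for $-c_1(L_a/L_{a-1})$.

\begin{proposition}\label{prop.geom}
Let $\epsilon\in\{0,1,2\}^m$ have at most one entry equal to $2$. Let
$\Omega\subseteq\Fl(m;n)$ be an irreducible closed subvariety. Then the
polynomial $\int_\Omega W_\epsilon$ is admissible.
\end{proposition}

\subsection{A lemma on matrix pencils}

Let $\mathcal{V}$ be the vector space of pairs $(\varphi,\varphi')$ of
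$D\times(D+r)$-matrices that satisfy the following conditions for each $a\le m$:
\begin{itemize}
\item the entries of both matrices in column $a$ and rows $>a$ vanish;
\item $\varphi'_{aa}=0$ if $\epsilon_a\ge1$, and also $\varphi_{aa}=0$ if
$\epsilon_a=2$.
\end{itemize}
Let $\mathcal{V}^\circ$ be the open set where $\varphi$ and $\varphi'$ have no
common nonzero left null vector. For $\tau\in\{0,1,2\}$, put
$\varphi_\tau=\varphi+\tau\varphi'$. The \emph{corank} of a matrix is the
dimension of its left null space.

\begin{lemma}\label{lem.pencil}
Assume that at most one $\epsilon_a$ equals $2$. Then the locus in
$\mathcal{V}^\circ$ where $\varphi_0,\varphi_1,\varphi_2$ have coranks
$\gamma_0,\gamma_1,\gamma_2$ has codimension at least
$r(\gamma_0+\gamma_1+\gamma_2)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.pencil}]
Let $B_\tau$ be the square block formed by the first $D$ columns of
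$\varphi_\tau$, and let $\delta_\tau$ be its corank.

\emph{Step 1: one square block.} The $\delta$-dimensional spaces $K$ of row
vectors whose reduced echelon form has pivot set $J$ form a cell of dimension
$\sum_{i\in J}(D-i)-\binom\delta2$. The equation $KB_\tau=0$ determines the
entries $(i,a)$ with $i\in J$ and $a\ge i$ in terms of the other entries. Of
these, $\sum_{i\in J}(D-i)$ lie above the diagonal and are unconstrained in
$\mathcal{V}$. At least $\delta-1$ of the $\delta$ diagonal ones are
unconstrained as well. Consequently, corank $\delta$ occurs in codimension at
least $\binom\delta2+\delta-1$. If all entries on and below the diagonal are
fixed arbitrarily, it still occurs in codimension at least $\binom\delta2$.

\emph{Step 2: three square blocks.} Let $\delta\ge\delta'\ge\delta''$ be
$\delta_0,\delta_1,\delta_2$ in decreasing order. We claim that these coranks
occur in codimension at least $\sum_\tau\lfloor\delta_\tau^2/4\rfloor$. This is
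trivial if $\delta\le1$, so let $\delta\ge2$. Once one block $B_\tau$ is given,
the entries of a second block above the diagonal are still arbitrary. By Step~1,
the codimension is thus at least
\[
\binom\delta2+\delta-1+\binom{\delta'}2\ \ge\ \frac{\delta^2+\delta'^2}2-1
\ \ge\ \frac{\delta^2}4+\frac{\delta'^2}2\ \ge\ \sum_\tau\frac{\delta_\tau^2}4 .
\]

\emph{Step 3: the last $r$ columns.} Fix the square blocks. The left null space
$K_\tau$ of $\varphi_\tau$ is a $\gamma_\tau$-dimensional subspace of that of
$B_\tau$. So it depends on
$\gamma_\tau(\delta_\tau-\gamma_\tau)\le\lfloor\delta_\tau^2/4\rfloor$
parameters. On $\mathcal{V}^\circ$, any two of $K_0,K_1,K_2$ intersect in $0$.

Each of the remaining $r$ pairs of columns $(\xi,\xi')$ must satisfy
$K_\tau(\xi+\tau\xi')=0$ for all $\tau$. These $\gamma_0+\gamma_1+\gamma_2$
linear conditions are independent. Indeed, a dependence would consist of vectors
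$\kappa_\tau\in K_\tau$ with $\kappa_0+\kappa_1+\kappa_2=0$ and
$\kappa_1+2\kappa_2=0$, which forces them all to vanish. The codimension from
Step~2 pays for the choice of the $K_\tau$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop.geom}}

We use the Kempf--Laksov formula in the following form
\cite[Theorem~14.3]{Fulton98}. Let $\mathbb{C}^n\to E$ be a map from the trivial
bundle to a rank $k$ bundle on a variety $X$. Let $F_\bullet$ be a complete flag
in $\mathbb{C}^n$, and let $\lambda\in P_{k,n}$. Consider the locus
\begin{equation}\label{eq.locus}
\dim\bigl(\ker(\mathbb{C}^n\to E)\cap F_{k+i-\lambda'_i}\bigr)\ge i\qquad(1\le i\le r).
\end{equation}
If it has codimension at least $|\lambda|$, then $s_\lambda(E)\cap[X]$ is
represented by an effective cycle supported on it. Here $s_\lambda(E)$ is the
Schur polynomial in the Chern roots of $E$.

\begin{proof}[Proof of Proposition \ref{prop.geom}]
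Consider the product of $\Omega$ with the bundle of flags $\mathcal{A}_\bullet$
over $\mathcal{M}$. Let $Z$ be the subscheme where $L_m\subseteq N$ and, for all
$a\le m$,
\[
\varphi(L_a)\subseteq\mathcal{A}_a,\qquad\varphi'(L_a)\subseteq\mathcal{A}_a .
\]
Here we replace $\mathcal{A}_a$ by $\mathcal{A}_{a-1}$ in the second inclusion if
$\epsilon_a\ge1$, and in the first one too if $\epsilon_a=2$.

Imposed successively, these conditions are the vanishing of sections of
$\Hom(L_m,\mathbb{C}^n/N)$ and of bundles
$\Hom(L_a/L_{a-1},\mathcal{A}/\mathcal{A}_a)$ or
$\Hom(L_a/L_{a-1},\mathcal{A}/\mathcal{A}_{a-1})$. The first section cuts out a
Grassmann bundle over $\Omega$. In bases of $N$ and $\mathcal{A}$ adapted to the
flags, the others are the coordinate functions defining $\mathcal{V}$. Thus $Z$
has the expected pure dimension, and its class is \eqref{eq.euler}. Moreover,
locally over the variety of pairs $(L_\bullet,N)$ with $L_m\subseteq N$, the
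fibre of $Z$ is the quotient of $\mathcal{V}^\circ$ by a free group action. It
remains to show that $\int_Zs_\lambda s_\mu s_\nu\ge0$.

For $\tau\in\{0,1,2\}$, define the bundle
\[
E_\tau=(\mathbb{C}^n\oplus\mathcal{A})\,/\,\{(\xi,-\varphi_\tau\xi):\xi\in N\}.
\]
It is an extension of $\mathbb{C}^n/N$ by $\mathcal{A}$, so its Chern roots are
$x_1,\ldots,x_k$. The kernel of $\mathbb{C}^n\to E_\tau$ is $\ker\varphi_\tau$.
It has dimension $r+\gamma_\tau$, where $\gamma_\tau$ is the corank of
$\varphi_\tau$.

Impose \eqref{eq.locus} on $E_0,E_1,E_2$ for $\lambda,\mu,\nu$, respectively,
using three general flags. On the stratum of $Z$ with given coranks, the three
kernels define a morphism to a product of Grassmannians. The first condition is
the preimage of a Schubert variety of codimension
\[
\sum_{i=1}^r\max\{\lambda'_i-\gamma_0,0\}\ge|\lambda|-r\gamma_0,
\]
and likewise for the other two. By Lemma~\ref{lem.pencil}, the stratum itself
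has codimension at least $r(\gamma_0+\gamma_1+\gamma_2)$. Kleiman's theorem
\cite{Kleima74} now shows that the three conditions together cut out a locus of
codimension at least $|\lambda|+|\mu|+|\nu|$ in $Z$. The same argument applies
to any one or two of them. So we can apply the Kempf--Laksov formula three times
in succession, and $s_\lambda s_\mu s_\nu\cap[Z]$ is effective.
\end{proof}

\begin{corollary}\label{cor.words}
\textbf{(a)} An ordered word is admissible if $l_m\le k$ or if its last letter is
a $y$. If $m\ge2$, then so is $[u^{l-1}]\,h_i(u_1,u_2)\Delta(u)W_\epsilon$ for
every $i\ge0$, provided $l_m\le k$.

\textbf{(b)} Let $\epsilon$ be as in Proposition~\ref{prop.geom}, and assume that
$\deg_{u_a}W_\epsilon\le k-a$ for $2\le a\le m$. Then $[u^{j-1}]W_\epsilon$ is
admissible whenever $j_1\le k$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor.words}]
\textbf{(a)} By \eqref{eq.deg}, we may assume $l_m\le k$. If $l_a<a$ for some
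$a$, the coefficient is zero, because each monomial of $\Delta(u)$ has distinct
exponents. Otherwise, $\Omega=\{L_a\subseteq\mathbb{C}^{l_a}\text{ for all }a\}$
is a tower of projective bundles, and $\int_\Omega F=[u^{l-1}]\Delta(u)F$ for
every polynomial $F$. Proposition~\ref{prop.geom} gives the first claim. The
second follows as well, since $h_i(u_1,u_2)$ is a Schubert class or zero, so that
$h_i(u_1,u_2)\cap[\Omega]$ is effective by Kleiman's theorem.

\textbf{(b)} Delete from $W_\epsilon$ all monomials divisible by $u_1^k$. This
changes neither the coefficient in question nor the class on $\Fl(m;k)$. What
remains is a combination of monomials of degree at most $k-a$ in each $u_a$.
These monomials have the same span as the Schubert polynomials that represent
the Schubert classes of $\Fl(m;k)$ \cite[Chapters 2 and 3]{Manive01}. The
coefficient of each Schubert polynomial is $\int_\Omega W_\epsilon$ for a
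Schubert variety $\Omega\subseteq\Fl(m;k)\subseteq\Fl(m;n)$, so it is admissible.
Since Schubert polynomials have nonnegative coefficients, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm.third}}\label{sect.third}

For $a<b$, we expand $1/\beta_{ab}$ as $\sum_{i\ge0}u_a^iu_b^{-i-1}$. Thus,
dividing $\Delta(u)W_\epsilon$ by $\beta_{ab}$ replaces a word by the sum, over
all $i\ge0$, of the words with $l_a$ lowered by $i$ and $l_b$ raised by $i+1$.
Only finitely many of these words are nonzero. In the following lemma, products
of letters denote concatenation.

\begin{lemma}\label{lem.straighten}
Let $m=3$ and $b,c,l\in\mathbb{Z}$.

\textbf{(a)} The sum
$z_l\bigl(y_by_c+2\sum_{s\le b}z_sy_{b+c+1-s}\bigr)$ is symmetric in $b$ and $c$.

\textbf{(b)} We have
$\bigl(y_bz_c+\sum_{s\le b}z_sz_{b+c+1-s}\bigr)y_l
=\bigl(z_cy_b+\sum_{s\le c}z_sz_{b+c+1-s}\bigr)y_l$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.straighten}]
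\textbf{(a)} The generating function of these sums is
\[
\beta_{12}\beta_{13}(\beta_{23}W_{100}+2W_{110})
=\frac{\beta_{12}\beta_{13}}{\beta_{23}}\,\langle p_1\Pi_1^{-2},p_2^{-2},p_3^{-2}\rangle,
\]
which is symmetric in $u_2$ and $u_3$.

\textbf{(b)} Omit the common factor $\beta_{13}\beta_{23}$. The left sides have
generating function
\[
\beta_{12}W_{010}+W_{110}=\langle p_2\Pi_1^{-2},\ p_1^2p_2\Pi_1^{-2},\ p_3^{-2}\rangle .
\]
The right sides have generating function $\beta_{12}W_{100}+W_{110}$ with $u_1$
and $u_2$ exchanged. This is
$\langle p_2\Pi_1^{-2},\ (p_1-\beta_{12})p_2^2\Pi_1^{-2},\ p_3^{-2}\rangle$. The
two brackets agree, since $(p_1-\beta_{12})p_2^2=p_1^2p_2-\beta_{12}^2p_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.third}]
By Theorem~\ref{thm.top}, we may assume $D=|d|\le k$. We must show that
$\Gamma(j)$ is admissible for $m\le3$ and $1\le j_1\le\cdots\le j_m\le k$.

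For $m\le2$, Proposition~\ref{prop.bracket} shows that $\Gamma(j)$ is the empty
word, or $y_{j_1}$, or $y_{j_1}y_{j_2}+2\sum_{i\ge0}z_{j_1-i}y_{j_2+1+i}$. These
are admissible by Corollary~\ref{cor.words}~\textbf{(a)}.

Let $m=3$. We have
\[
\partial_v\Pi_1^{-1}=\frac{\beta_{12}\beta_{13}+2(\beta_{12}+\beta_{13})p_1+3p_1^2}{\Pi_1^2},
\qquad
\partial_v\Pi_2^{-1}=\frac{\beta_{23}+2p_2}{\Pi_2^2}.
\]
Also $W_{200}=0$, since the first two entries of its bracket are equal. Using
$\beta_{13}=\beta_{12}+\beta_{23}$, we obtain from Proposition~\ref{prop.bracket}
that
\begin{align*}
\mathcal{G}={}&\Delta(u)W_{000}+2\beta_{12}\beta_{23}W_{100}
+2\beta_{23}(\beta_{13}W_{100}+2W_{110})\\
&+2\beta_{12}(\beta_{13}W_{010}+W_{110})+6\beta_{12}W_{110}+6W_{210}.
\end{align*}
We show that the coefficient of $u^{j-1}$ in each of the six terms is
admissible. We ignore the numerical prefactors.

\emph{The first two terms} give $y_{j_1}y_{j_2}y_{j_3}$ and
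$\sum_{i\ge0}z_{j_1-i}y_{j_2}y_{j_3+1+i}$. These are ordered words.

\emph{The third term} gives the sum over $i\ge0$ of
\[
z_{j_1-i}\Bigl(y_by_{j_3}+2\sum_{j_2<s\le b}z_sy_{b+j_3+1-s}\Bigr),
\qquad\text{where }b=j_2+1+i .
\]
If $b\le j_3$, all these words are ordered. If $b>j_3$, then
Lemma~\ref{lem.straighten}~\textbf{(a)} lets us replace the parenthesis by
$y_{j_3}y_b+2\sum_{j_2<s\le j_3}z_sy_{b+j_3+1-s}$. Now all words are ordered.

\emph{The fourth term} gives the sum over $i\ge0$ of
\[
\Bigl(y_{j_1}z_c+\sum_{j_1-i<s\le j_1}z_sz_{j_1+c+1-s}\Bigr)y_{j_3+1+i},
\qquad\text{where }c=j_2-i .
\]
Note that $j_1+c+1-s\le j_2$ in this sum. If $c\ge j_1$, all these words are
ordered. If $c<j_1$, then Lemma~\ref{lem.straighten}~\textbf{(b)} and
$c\ge j_1-i$ let us replace the parenthesis by
$z_cy_{j_1}+\sum_{j_1-i<s\le c}z_sz_{j_1+c+1-s}$. Again all words are then
ordered.

\emph{The fifth term} is $\Delta(u)W_{110}/(\beta_{13}\beta_{23})$. It gives
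\[
\sum_{i\ge0}\bigl[u_1^{j_1-1}u_2^{j_2-1}u_3^{j_3+1+i}\bigr]\,h_i(u_1,u_2)\Delta(u)W_{110}.
\]
The summands with $j_3+2+i>k$ vanish by \eqref{eq.deg}. The others are admissible
by Corollary~\ref{cor.words}~\textbf{(a)}.

\emph{The sixth term} is
\[
W_{210}=\langle\Pi_2^{-2},\,p_2\Pi_2^{-2},\,p_2^2\Pi_2^{-2}\rangle
=-\langle\Pi_2^{-2},\,v\Pi_2^{-2},\,v^2\Pi_2^{-2}\rangle .
\]
It is symmetric in $u_2$ and $u_3$, so by \eqref{eq.deg} it has degree at most
$k-3$ in each of them. Hence Corollary~\ref{cor.words}~\textbf{(b)} applies.

All ordered words above end in a $y$, and are therefore admissible. This
completes the proof of Theorem~\ref{thm.third}.
\end{proof}

\section{Proof of Theorem \ref{thm.small}}\label{sect.small}

For longer words we use operators that do not depend on $k$ and $D$. They admit
a positive straightening law in every length, and they reproduce our words in low
degrees.

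\subsection{Two families of operators}

Let $\mathcal{R}=\mathbb{Q}[\mathbf{e}_1,\mathbf{e}_2,\ldots;\mathbf{p}_0,\mathbf{p}_1,\ldots]$
be a polynomial ring, graded by the indices. Put
\[
\mathbf{E}(w)=1+\sum_{j\ge1}\mathbf{e}_jw^{-j},\quad
\mathbf{H}(w)=\sum_{j\ge0}\mathbf{p}_jw^{-j-1},\quad
\mathbf{F}(w,\eta)=\mathbf{E}(w)(1+\eta\mathbf{H}(w)).
\]
Define a ring homomorphism $\ev$ on $\mathcal{R}$ by
$\mathbf{E}(w)\mapsto w^{-k}A(w)C(w)$ and $\mathbf{H}(w)\mapsto A'(w)/A(w)$. Then
\begin{equation}\label{eq.evF}
\ev\mathbf{F}(w,\eta)=w^{-k}A(w)^2C(w)/A(w-\eta).
\end{equation}
An element killed by $\ev$ for all large $D$ and $k-D$ is zero. Indeed,
$\ev\mathbf{p}_0=D$, and the images of any finite set of other generators become
algebraically independent.

Let $\phi\mapsto\phi^{u,v}$ be the graded homomorphism
$\mathcal{R}\to\mathcal{R}[u,v]$ given by
\[
\mathbf{E}(w)\mapsto\mathbf{E}(w)\frac{w-u}{w-v},\qquad
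\mathbf{H}(w)\mapsto\mathbf{H}(w)-\frac1{w-v}.
\]
Any two such substitutions commute, and
\begin{equation}\label{eq.kernel}
\mathbf{F}(u',\eta')^{u,u-\eta}=\mathbf{F}(u',\eta')\,\frac{u'-u}{u'-u+\eta+\eta'},
\end{equation}
expanded at $u'=\infty$. For $t\in\mathbb{Z}$, define operators on $\mathcal{R}$ by
\[
\YY_t\phi=[u^{-t-1}\eta]\ \mathbf{F}(u,\eta)\,\phi^{u,u-\eta},\qquad
\ZZ_t\phi=[u^{-t-1}\eta]\ \eta\,\mathbf{F}(u,\eta)\,\phi^{u,u-\eta}.
\]
They raise degrees by $t$ and $t+1$, respectively. Finally, for
$t\in\mathbb{Z}^m$, let
\[
\bG(t)=\Bigl[\prod_au_a^{-t_a-1}\eta_a\Bigr]\ \frac{\Delta(u-\eta)}{\Delta(u)}\prod_a\mathbf{F}(u_a,\eta_a),
\]
with $1/\beta_{ab}$ expanded as in Section~\ref{sect.third}. By
Lemma~\ref{lem.borchardt} and \eqref{eq.evF}, we have
\begin{equation}\label{eq.evG}
\ev\bG(t)=\Gamma(k-t_1,\ldots,k-t_m).
\end{equation}
Hence $\bG(t)$ is symmetric in $t$, is homogeneous of degree $\sum_at_a$, and
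vanishes if some $t_a<0$.

\begin{lemma}\label{lem.relations}
\textbf{(a)} The operators $\ZZ_t$ commute with each other.

\textbf{(b)} For $s\ge t$, we have
$\YY_t\ZZ_s=\ZZ_s\YY_t-\sum_{j=t}^{s-1}\ZZ_j\ZZ_{s+t-1-j}$.

\textbf{(c)} We have
\[
\bG(t_1,\ldots,t_m)=\YY_{t_1}\bG(t_2,\ldots,t_m)
+2\sum_{a=2}^m\sum_{i\ge0}\ZZ_{t_1+i}\,\bG(t_2,\ldots,t_a-i-1,\ldots,t_m).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.relations}]
By \eqref{eq.kernel}, a product of two operators applied to $\phi$ is a
coefficient of
\[
\eta^\epsilon\eta'^{\epsilon'}\,\frac{u'-u}{u'-u+\eta+\eta'}\cdot S,
\]
where $S$ is invariant under $(u,\eta)\leftrightarrow(u',\eta')$. Here
$\epsilon,\epsilon'$ are $0$ for $\YY$ and $1$ for $\ZZ$.

If $\epsilon=\epsilon'=1$, the fraction can be replaced by $1$. This gives
\textbf{(a)}. If only $\epsilon'$ is $1$, it can be replaced by
$1-\eta/(u'-u)$. If only $\epsilon$ is $1$, it can be replaced by
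$1-\eta'/(u'-u)$. By the invariance of $S$, we obtain
\[
\YY_t\ZZ_s\phi+\sum_{j\ge t}\ZZ_j\ZZ_{s+t-1-j}\phi
=\ZZ_s\YY_t\phi+\sum_{j\ge s}\ZZ_j\ZZ_{s+t-1-j}\phi .
\]
The sums are finite for degree reasons. This gives \textbf{(b)}.

For \textbf{(c)}, use \eqref{eq.kernel} and the identity
\[
\prod_{a=2}^m\frac{\beta_{1a}+\eta_1-\eta_a}{\beta_{1a}}
=\Bigl(1+2\eta_1\sum_{a=2}^m\frac1{\beta_{1a}}\Bigr)
\prod_{a=2}^m\frac{\beta_{1a}}{\beta_{1a}+\eta_1+\eta_a}.\qedhere
\]
\end{proof}

\subsection{A positive straightening law}

\begin{proposition}\label{prop.flow}
Let $t_1\ge\cdots\ge t_m\ge0$ with $m\ge1$. Then $\bG(t)$ is a nonnegative
rational combination of elements $\XX_1\cdots\XX_m1$ of degree $\sum_at_a$, where
$\XX_a\in\{\YY_{s_a},\ZZ_{s_a}\}$, $s_1\ge\cdots\ge s_m\ge0$ and $s_1\ge t_1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.flow}]
Fix $T\ge0$, and introduce commuting variables $\theta_t$ for integers $t\le T$.
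Put
\[
\Phi_T=\sum_{m\ge0}\frac1{m!}\sum_{t\in\{0,\ldots,T\}^m}\theta_{t_1}\cdots\theta_{t_m}\bG(t),
\qquad
\mathcal{L}_i=\sum_{t\le T-i}\theta_{t+i}\frac{\partial}{\partial\theta_t},
\]
and $\Phi_{-1}=1$. Lemma~\ref{lem.relations}~\textbf{(c)} says that
\begin{equation}\label{eq.ode}
\frac{\partial\Phi_T}{\partial\theta_T}
=\Bigl(\YY_T+2\sum_{i\ge0}\ZZ_{T+i}\mathcal{L}_{i+1}\Bigr)\Phi_T .
\end{equation}
This equation determines $\Phi_T$ from its value $\Phi_{T-1}$ at $\theta_T=0$. We
shall solve it explicitly.

\emph{Step 1: normal ordering.} Let $Y_s$ (for $0\le s\le T$) and $Z_s$ (for
$s\ge0$) be further commuting variables. Given a monomial in them, arrange the
corresponding operators by weakly decreasing index, with $\ZZ_s$ to the left of
$\YY_s$, and apply the product to $1$. This defines a linear map $\mathcal{N}$ to
$\mathcal{R}$. By parts \textbf{(a)} and \textbf{(b)} of
Lemma~\ref{lem.relations}, we have for $i\ge0$
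\begin{equation}\label{eq.normal}
\ZZ_{T+i}\,\mathcal{N}(M)=\mathcal{N}(Z_{T+i}M),\qquad
\YY_T\,\mathcal{N}(M)=\mathcal{N}(Y_TM-\mathcal{K}M),
\end{equation}
where
$\mathcal{K}=\sum_{s>T}\sum_{j=T}^{s-1}Z_jZ_{s+T-1-j}\,\partial/\partial Z_s$.

\emph{Step 2: the candidate solution.} Define power series in $w$ by
\[
\rho_T=\sum_{i\ge0}\theta_{T-i}w^i,\qquad
\zeta=\sum_{i\ge0}Z_{T+i}w^{i+1},\qquad \sigma_T=\zeta\rho_T .
\]
Let $Q_s$ denote the constant term of $\rho_s$. For $s=T,T-1,\ldots,1$, define
recursively
\begin{equation}\label{eq.rec}
w\rho_{s-1}=\rho_s-Q_s+Q_s\sigma_s,\qquad
\sigma_{s-1}=\sigma_s+wZ_{s-1}\rho_{s-1}.
\end{equation}
Each $\sigma_s$ has constant term $0$, so this makes sense. All coefficients of
$\rho_s$ and $\sigma_s$ are polynomials with \emph{nonnegative} integer
coefficients, and they vanish when all $\theta_t$ do. We claim that
\begin{equation}\label{eq.claim}
\Phi_T=\mathcal{N}(\Psi_T),\qquad\text{where }\Psi_T=\exp\Bigl(\sum_{s=0}^TQ_sY_s\Bigr).
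\end{equation}

\emph{Step 3: proof of \eqref{eq.claim}.} We induct on $T$, starting from
$\Psi_{-1}=1$. At $\theta_T=0$, the series $\rho_{T-1}$ and $\sigma_{T-1}$ become
the initial series for $T-1$. Thus $\Psi_T$ becomes $\Psi_{T-1}$. By
\eqref{eq.ode} and \eqref{eq.normal}, it remains to prove
$\delta\Psi_T=Y_T\Psi_T$ for the derivation
\[
\delta=\frac{\partial}{\partial\theta_T}+\mathcal{K}-2\sum_{i\ge0}Z_{T+i}\mathcal{L}_{i+1}.
\]
Since $Q_T=\theta_T$, we have $\delta Q_T=1$. So it suffices to show that
$\delta Q_s=0$ for $s<T$.

The definitions give $\delta\zeta=\zeta^2$ and $\delta\rho_T=1-2\zeta\rho_T$.
Hence $\delta(1-\sigma_T)=-\zeta(1-\sigma_T)$. From
$w\rho_{T-1}=\rho_T-\theta_T(1-\sigma_T)$, we then get
\[
w\,\delta\rho_{T-1}=1-2\zeta\rho_T-(1-\sigma_T)+\theta_T\zeta(1-\sigma_T)
=-\zeta w\rho_{T-1}.
\]
Now suppose that $s<T$, and that $\delta$ multiplies both $\rho_s$ and
$1-\sigma_{s+1}$ by $-\zeta$. As $\zeta$ has constant term $0$, we obtain
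$\delta Q_s=0$. Also $\delta Z_s=0$. By \eqref{eq.rec}, the derivation $\delta$
therefore multiplies
\[
1-\sigma_s=(1-\sigma_{s+1})-wZ_s\rho_s\qquad\text{and}\qquad
w\rho_{s-1}=\rho_s-Q_s(1-\sigma_s)
\]
by $-\zeta$ as well. Descending induction on $s$ proves \eqref{eq.claim}.

\emph{Step 4: conclusion.} Take $T=t_1$, and compare coefficients of
$\theta_{t_1}\cdots\theta_{t_m}$ in \eqref{eq.claim}. Give the $\theta$'s weight
$1$ and the $Y$'s and $Z$'s weight $-1$. Then $\Psi_T$ has weight $0$, so every
product that occurs has exactly $m$ operators. If we set $Y_T$ and all $Z_s$ with
$s\ge T$ to zero, then $\sigma_T=0$, and $\Psi_T$ no longer depends on
$\theta_T$. Hence every product that occurs has $s_1\ge T$. Finally, we keep only
the terms of degree $\sum_at_a$.
\end{proof}

\subsection{Comparison with words}

\begin{lemma}\label{lem.compare}
Let $m\le D$. Let $\XX_a=\YY_{s_a}$ if $\epsilon_a=0$, and $\XX_a=\ZZ_{s_a}$ if
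$\epsilon_a=1$. Assume that
\begin{equation}\label{eq.cond}
\epsilon_a+\sum_{b>a}(s_b+\epsilon_b)\le D-a+1\qquad\text{for all }a .
\end{equation}
Then $\ev(\XX_1\cdots\XX_m1)=[u^{l-1}]\,\Delta(u)W_\epsilon$, where $l_a=k-s_a$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.compare}]
We induct on $m$, the case $m=0$ being clear. Write $u=u_1$ and
$\phi=\XX_2\cdots\XX_m1$.

In \eqref{eq.W}, collect the terms with $f(1)=i$, and absorb the factor
$\prod_{a>1}(u_a-u)$ of the Vandermonde product into the $C(u_a)$. What remains
in the variables $u_2,\ldots,u_m$ is the shorter word for the polynomials
$A(w)/(w+x_i)$ and $C(w)(w-u)$. By induction, its value is $\ev(\phi^{u,v})$ at
$v=-x_i$. So the value of the whole word is
\[
[u^{l_1-1}]\ A(u)^2C(u)\sum_{i=1}^D\operatorname*{Res}_{v=-x_i}
\frac{(u-v)^{\epsilon_1-2}\,\ev(\phi^{u,v})}{A(v)} .
\]
By \eqref{eq.cond}, we have $\epsilon_1+\deg\phi\le D$, so the fraction is
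$O(v^{-2})$ at infinity. The sum of residues is therefore minus the residue at
$v=u$. This equals
$[\eta]\ \eta^{\epsilon_1}\ev(\phi^{u,u-\eta})/A(u-\eta)$. By \eqref{eq.evF}, the
value of the word is $\ev(\XX_1\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.small}]
By Theorems~\ref{thm.top} and~\ref{thm.third}, we may assume $1\le D\le k$. Take
$m=D$ and $t_a=k-j_a$. By \eqref{eq.evG} and Proposition~\ref{prop.flow}, the
polynomial $\Gamma(j)$ is a nonnegative combination of terms
$\ev(\XX_1\cdots\XX_D1)$. In each of them, $s_1\ge\cdots\ge s_D\ge0$ and
\[
\epsilon_1+\sum_{b>1}(s_b+\epsilon_b)=\sum_at_a-s_1\le t_2+\cdots+t_D\le D .
\]
This is \eqref{eq.cond} for $a=1$. Let $a>1$. If $s_a\ge1$, then
$s_2,\ldots,s_a$ are all positive, so the left side of \eqref{eq.cond} is at most
$D-(a-1)$. If $s_a=0$, it is $\epsilon_a+\cdots+\epsilon_D\le D-a+1$.

Thus Lemma~\ref{lem.compare} identifies each term with an ordered word whose
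indices are at most $k$. These words are admissible by
Corollary~\ref{cor.words}~\textbf{(a)}. Hence so is $\Gamma(j)$, and
Proposition~\ref{prop.formula} completes the proof of Theorem~\ref{thm.small}.
\end{proof}

\section{What remains open}\label{sect.open}

For $k=5$, the only monomials that our theorems leave open are
$q_{j_1}q_{j_2}q_{j_3}q_{j_4}$ with $j_1\le j_2\le j_3\le j_4\le4$ and
$j_2+j_3+j_4\le10$.

Proposition~\ref{prop.flow} holds without any restriction on the degree, but it
does not prove Conjecture~\ref{conj} by itself. When \eqref{eq.cond} fails, a
residue at infinity appears, and a single term can be negative. For example, for
$k=D=3$, a computation gives $\ev(\YY_2^31)=-6e_3^2$, whereas
$\Gamma(1,1,1)=6e_3^2$. In the proof of Theorem~\ref{thm.third}, the term
$6W_{210}$ absorbs such corrections. The difficulty for longer words is to
collect them into classes to which a version of Lemma~\ref{lem.pencil} applies.

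\begin{question}
Is $\Gamma(j)$ admissible for all $j$? By Proposition~\ref{prop.formula} and
Theorem~\ref{thm.top}, this is equivalent to Conjecture~\ref{conj}. In
particular, does the operator $\Theta^*\Theta$ of Proposition~\ref{prop.psd} have
an analogue for $D<k$?
\end{question}

\end{document}
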